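\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\s}{\mathsf s}
\newcommand{\g}{\mathsf g}
\newcommand{\sS}{\mathsf S}
\newcommand{\rr}{\mathfrak r}
\newcommand{\htau}{\hat\tau}
\newcommand{\tho}{\text{\th}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

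\title{\textbf{On the characteristic initial value problem for the Einstein--Dirac system with optimal regularity along the null generators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove semi-global existence for the characteristic initial value problem for the Einstein--Dirac system, with arbitrary mass and without symmetry or smallness. Along the null generators, the size of the existence region depends only on the $L^2$ norm of the connection coefficients and the $H^{1/2}$ norm of the Dirac field, both taken with finitely many angular derivatives. No bound is required on the Weyl components $\Psi_0$, $\Psi_4$ or on a full null derivative of the free Dirac data. In terms of the free data both exponents are optimal. The main new ingredients are a splitting of the null expansion into a regular part in the null direction and a regular part in the angular directions, and a normal form for the commuted Dirac equation built on this splitting.
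\end{abstract}

\section{Introduction}

In the characteristic initial value problem (CIVP), data are prescribed on two null hypersurfaces which meet in a spacelike sphere. For the vacuum equations Rendall \cite{Ren} constructed the solution near this sphere, and Luk \cite{Luk} extended it along the whole of the hypersurfaces. Cabet, Chru\'sciel and Tagne Wafo \cite{CCT} obtained such an extension for a general class of symmetric hyperbolic systems. Luk and Rodnianski \cite{LR1,LR2} showed that in vacuum much less is needed: the existence region is controlled once the shear and its angular derivatives are square integrable along the generators. This covers impulsive waves and short pulses. For a recent low regularity result with Vlasov matter see \cite{SSW}.

For the Einstein--Dirac system, the stability of Minkowski space is studied in \cite{Chen,LMZ} and a spherically symmetric characteristic problem in \cite{Tre}. The work closest to ours is that of Zhao and Wu \cite{ZW}, who proved the analogue of Luk's theorem by treating the derivative of the Dirac field as an independent variable. Their existence time depends on all Weyl components and on all first derivatives of the Dirac field, measured in particular in $L^\infty$ along the initial hypersurfaces. Their trapped surface theorem for the massless field \cite{ZW2} also assumes such a bound on a null derivative of the spinor.

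The free data on an outgoing hypersurface are the shear $\sigma$ and two spinor components $\phi_0,\chi_0$. They enter the Raychaudhuri equation through
\[
|\sigma|^2+4\im(\bar\phi_0\partial_v\phi_0-\bar\chi_0\partial_v\chi_0).
\]
The natural spaces along the generators are therefore $L^2$ for the shear and $H^{1/2}$ for the spinor. We prove that these norms control the existence time (Theorems \ref{main} and \ref{free}), and that neither exponent can be lowered. Compared with \cite{ZW} this removes one null derivative from the metric and half a null derivative from the spinor, and it needs no additional angular derivative.

The vacuum method does not carry over directly. The energy-momentum tensor forces one to control the spinor with one more angular derivative than the connection. In \cite{ZW} this is achieved with variables whose equations contain the null derivatives $\partial_v\phi_0$ and $\partial_u\phi_1$, which we cannot bound. We use other variables, whose equations instead contain one term with a derivative too many. That term is removed by a normal form in which $\phi_1$ is smoothed in $u$ on the scale $\lambda^{-2}$, where $\lambda$ is the angular frequency.

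Our data are smooth, as in \cite{ZW}; it is the norms that are weak. We do not treat the uniqueness of non-smooth limits, and the number of angular derivatives is not claimed to be optimal.

\paragraph{Conventions.}
We use the signature $(+,-,-,-)$ and the spinor and GHP conventions of \cite{PR}. A prime denotes the GHP priming operation, which here also exchanges $u$ and $v$. The system is invariant under priming, up to an immaterial change of sign of the mass, so we usually state only one of each pair of formulas. The indices $n$ and $\lambda$ run over $1,2,4,\dots$

\subsection{Outline of the article}
Section \ref{sec:ED} recalls the Einstein--Dirac system. Section \ref{sec:set} fixes the geometry and lists the equations used. Section \ref{sec:main} states the results and Section \ref{sec:an} proves them. The equations are derived in the appendix.

\section{Einstein--Dirac system}\label{sec:ED}

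The unknowns are a metric $g$ and spinors $\phi_A,\chi_A$. With the normalisation of \cite{ZW} they satisfy
\begin{gather*}
\nabla_{AA'}\phi^A=-m\bar\chi_{A'},\qquad \nabla_{AA'}\bar\chi^{A'}=-m\phi_A,\qquad R_{ab}-\tfrac12Rg_{ab}=T_{ab}[\phi]-T_{ab}[\chi],\\
T_{ABA'B'}[\phi]=-2\mathrm i\big(\phi_B\nabla_{AA'}\bar\phi_{B'}-\bar\phi_{B'}\nabla_{AA'}\phi_B+\phi_A\nabla_{BB'}\bar\phi_{A'}-\bar\phi_{A'}\nabla_{BB'}\phi_A\big).
\end{gather*}
Let $\zeta_0,\zeta_1,\zeta_2$ be the components $000',010',110'$ of $\nabla_{(A|A'|}\phi_{B)}$ in a spin frame, and $\zeta_3,\zeta_4,\zeta_5$ the components $001',011',111'$. Writing $(\chi)$ for the same expression in $\chi_A$, the Einstein equations are
\begin{equation}\label{ricci}
\begin{aligned}
\Phi_{00}&=2\mathrm i(\bar\zeta_0\phi_0-\zeta_0\bar\phi_0)-(\chi),&
\Phi_{01}&=\mathrm i(2\bar\zeta_1\phi_0-\zeta_3\bar\phi_0-\zeta_0\bar\phi_1)-(\chi),\\
\Phi_{02}&=2\mathrm i(\bar\zeta_2\phi_0-\zeta_3\bar\phi_1)-(\chi),&
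\Phi_{11}&=-2\im(\bar\zeta_4\phi_0+\bar\zeta_1\phi_1)-(\chi),
\end{aligned}
\end{equation}
their primed versions, and $\Lambda=\frac23m\im(\phi_0\chi_1-\phi_1\chi_0)$.

\section{Basic geometric setting, equations and the formulation of the CIVP}\label{sec:set}

\subsection{Basic geometric setting}
We work in a double null foliation. The level sets $\cN_u$ and $\cN'_v$ of $u$ and $v$ are null and meet in spheres $\cS_{u,v}$ of Gauss curvature $K$. Let $\cD_{u,v}$ be the union of the spheres over $[0,u]\times[0,v]$. Data are given on $\cN_\star=\cN_0$ for $0\le v\le I$ and on $\cN'_\star=\cN'_0$ for $0\le u\le I'$, and $\cS_\star=\cS_{0,0}$. The generators are
\[
L=\partial_v+C^{\mathcal A}\partial_{\mathcal A},\qquad L'=\partial_u,\qquad g(L,L')=\Omega^2,
\]
with $C^{\mathcal A}=0$ on $\cN_\star$ and $\Omega=1$ on $\cN'_\star$. This is the gauge of \cite{ZW}, where $Q=\Omega^{-2}$.

We take GHP quantities in a tetrad with null normals $L/\Omega$, $L'/\Omega$, and multiply each quantity of boost weight $w$ by $\Omega^{|w|}$. They are then sections of spin-weighted bundles over the spheres. We write $\nabla$ for the covariant derivative of the spheres, $\eth,\eth'$ for its two components, and $D,D'$ for the projected covariant derivatives along $L,L'$. Put
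\[
\omega=D\log\Omega,\qquad \Gamma=(\rho,\sigma,\omega),\qquad \psi=(\phi_0,\chi_0),\qquad \psi'=(\phi_1,\chi_1),\qquad X=\nabla\psi .
\]
The expansions $\rho,\rho'$ are real, and $\partial_v\int_{\cS_{u,v}}f=\int_{\cS_{u,v}}(Df-2\rho f)$.

\subsection{Renormalised variables and equations}
Define
\begin{gather*}
J=-\mathrm i\Omega^{-1}(\phi_0\bar\phi_1-\chi_0\bar\chi_1),\qquad \htau=\tau-2J,\qquad Y=\eth'\psi-\tfrac12\htau'\psi,\\
B=\eth'\sigma-\eth\rho,\qquad \Xi=\tfrac12K-\mathrm i\im\eth'\htau,\qquad M=\Xi+\eth'\htau .
\end{gather*}
The fields $B$ and $\Xi$ correspond to the renormalised curvatures of \cite{LR2}, and $M$ is a mass aspect function. As in the signature counting of \cite{KR}, we assign weights
\[
\Gamma:(2,0),\qquad \psi:(1,0),\qquad X:(2,1),\qquad \htau,\ m:(1,1).
\]
Priming exchanges the two entries. The symbol $\cP_{i,j}$ stands for a polynomial in these quantities, their primes and their conjugates, whose coefficients are constant multiples of powers of $\Omega$, and whose monomials have total weight at most $(i,j)$ in each entry.

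\begin{lemma}\label{eqs}
A solution satisfies $\Xi'=\Xi$ and
\begin{align}
&D\rho=\rho^2+|\sigma|^2+2\omega\rho+4\im(\bar\phi_0D\phi_0-\bar\chi_0D\chi_0),\label{ray}\\
&D'\rho=\Omega^2M+\cP_{2,2},\qquad D'\sigma=\Omega^2\eth\htau+\cP_{2,2},\qquad D'\omega=\tfrac12\Omega^2K+\cP_{2,2},\label{Gam}\\
&D\htau=B+\cP_{3,1},\qquad \htau+\overline{\htau'}=-2\eth\log\Omega,\qquad DK=2\rho K-2\re\eth'B,\label{tau}\\
&D'\psi=\cC\psi+N,\qquad N=\Omega Y'+m\Omega(\bar\chi_1,\bar\phi_1),\label{dir}\\
&DY'=\Omega\eth Y+\psi'\eth\rho+\cP_{3,2}.\label{Y}
\end{align}
Here $\cC$ is real-linear, and its entries are constant linear combinations of $\rho'$ and of quadratic expressions in $\psi',\bar\psi'$. The equation for $D'\rho$ does not contain $\sigma$ or $\omega$. On a field of spin weight $s$,
\begin{equation}\label{comm}
[D,\eth]=\rho\eth+\sigma\eth'-sB,\qquad [\eth',\eth]=sK,\qquad [D,D']=\cP_{1,1}\cdot\nabla+s(2\mathrm i\Omega^2\im\Xi+\cP_{2,2}).
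\end{equation}
\end{lemma}

The proof is in the appendix. Note that $\nabla\Omega=\cP_{1,1}$ and $D'\psi=\cP_{1,2}$, and that $[D,\nabla^p]f$ is a sum of terms $\nabla^e\Gamma\,\nabla^{p-e}f$ with $0\le e\le p$.

\subsection{The formulation of the characteristic initial value problem}
A \emph{smooth data set} is a smooth solution of the constraint equations on $\cN_\star\cup\cN'_\star$. It is obtained by integrating transport equations from $\sigma$ (equivalently $\Psi_0$), $\omega$ and $\psi$ on $\cN_\star$, from $\sigma'$ and $\psi'$ on $\cN'_\star$, and from the metric and $\rho,\rho',\tau$ on $\cS_\star$; see \cite[Lemma 1]{ZW}. We use only the following qualitative part of \cite[Theorem 2]{ZW}.

\begin{theorem}[Zhao--Wu]\label{ZW}
Every smooth data set has a unique smooth development on $\cD_{\varepsilon_0,I}$ for some $\varepsilon_0>0$.
\end{theorem}

\section{Main theorem and the strategy of proof}\label{sec:main}

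\subsection{Integration and norms}
Let $\|f\|_p^2=\sum_{e\le p}\|\nabla^ef\|^2_{L^2(\cS_{u,v})}$, with inner product $\langle\cdot,\cdot\rangle_p$. Let $c(\cS)$ be the sum of the area of $\cS$ and the best constants in the scalar inequalities $\|f\|_{L^4}^2\le c\|f\|_0\|f\|_1$ and $\|f\|_{L^\infty}^2\le c\|f\|_{L^4}\|f\|_{W^{1,4}}$.

\smallskip\noindent\textbf{Norms for the initial data.}
Parallel transport along the generators of $\cN_\star$ turns $\psi$ into a curve of sections over $\cS_\star$. We extend it to $-1\le v\le0$ by its value at $v=0$. For $k\ge3$ let $\Delta_k$ be the sum of
\begin{multline*}
\|\Gamma\|_{L^2_vH^k}+\|\psi\|_{L^2_vH^{k+1}}+\|\psi\|_{H^{1/2}(-1,I;H^k(\cS_\star))}\\
+\sup_v\big(\|(\log\Omega,\htau,\htau',\rho')\|_k+\|\psi'\|_{k+1}+\|K\|_{k-1}+c(\cS_{0,v})\big),
\end{multline*}
evaluated on $\cN_\star$, and of the primed expression on $\cN'_\star$.

When $\Omega=1$ on both hypersurfaces we also use a norm of the free data alone, with all angular norms taken on $\cS_\star$:
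\begin{align*}
\Delta_{\rm free}={}&\|\sigma\|_{L^2(0,I;H^5)}+\|\psi\|_{H^{1/2}(-1,I;H^5)}+\|\sigma'\|_{L^2(0,I';H^5)}+\|\psi'\|_{H^{1/2}(-1,I';H^5)}\\
&+\|(\rho,\rho',\tau)\|_{H^5(\cS_\star)}+\|K\|_{H^3(\cS_\star)}+c(\cS_\star).
\end{align*}

\smallskip\noindent\textbf{Norms in the spacetime.}
Define $\cI_nf$, $S_nf$ and $R_nf$ by
\[
(D+n)\cI_nf=f,\quad \cI_nf|_{v=0}=0;\qquad (D+n)S_nf=nf,\quad S_nf|_{v=0}=f|_{v=0};\qquad R_nf=f-S_nf .
\]
Thus $S_n$ smooths along the generators on the scale $1/n$, and $DS_nf=nR_nf$. Set
\[
[f]_p=\Big(\sum_nn\|R_nf\|_p^2\Big)^{1/2},\qquad \{f\}_p=\sup_nn^{1/8}\|R_nf\|_p .
\]
For $\psi'$ these symbols are formed with $R'_n$. For a solution on $\cD_{u_1,I}$ put
\begin{gather*}
b(v)^2=\sup_u\big(\|\Gamma\|_2+\|\psi\|_3+[\psi]_2+\|\psi\|_2^2+\{\psi\}_2^2\big)+\int_0^{u_1}\|\Gamma'\|_3\,du,\\
\cO=\|b\|_{L^4(0,I)}+\|b'\|_{L^4(0,u_1)}+\sup_{u,v}\big(\|\log\Omega\|_2+c(\cS_{u,v})\big).
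\end{gather*}

\subsection{Main theorem and strategy of proof}

\begin{theorem}[Existence at the energy regularity]\label{main}
For every $\Delta>0$ there are $\varepsilon>0$ and $C$, depending only on $\Delta,I,I',m$, with the following property. Every smooth data set with $\Delta_3\le\Delta$ has a unique smooth development on $\cD_{\varepsilon,I}$, and there
\[
\cO+\|(\Gamma,\Gamma',\htau,\htau')\|_{L^2_{u,v}H^3}+\|(\psi,\psi')\|_{L^2_{u,v}H^4}\le C .
\]
\end{theorem}

On $\cN_\star$ let $\rr$ be the area radius, defined by $D\rr=-\rho\rr$ and $\rr|_{\cS_\star}=1$.

\begin{theorem}[Free data and optimality]\label{free}
Consider smooth free data with $\Omega=1$ on $\cN_\star\cup\cN'_\star$.
\begin{enumerate}
\item[(i)] If $\Delta_{\rm free}\le\Delta$, a smooth solution exists on $\cD_{\varepsilon,\varepsilon}$ with $\varepsilon=\varepsilon(\Delta,I,I',m)>0$. If in addition $\rr\ge1/\Delta$ on $\cN_\star$, it exists on $\cD_{\varepsilon,I}$.
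\item[(ii)] The first statement fails if $H^{1/2}$ is replaced by $H^s$ with $s<\frac12$, or $L^2$ by $L^p$ with $p<2$. It fails even for arbitrarily small perturbations of Minkowski data and with any number of angular derivatives.
\end{enumerate}
\end{theorem}

\begin{remark}
The norms of \cite{ZW} bound, on every initial sphere, the connection coefficients and all first derivatives of the Dirac field in $H^3$ and the Weyl curvature in $H^2$. They also bound $\Omega^{\pm1}$ and the Sobolev constants. Hence they bound $\Delta_3$, and Theorem \ref{main} contains the existence statement of \cite[Theorem 2]{ZW}. The converse is false. For profiles $f_1,f_2$ compactly supported in $v>0$, the pulses $\psi=f_1(v/\delta)$, $\sigma=\delta^{-1/2}f_2(v/\delta)$ and the oscillations $\psi=\delta^{1/2}e^{\mathrm iv/\delta}f_1(v)$ have bounded $\Delta_{\rm free}$ as $\delta\to0$, while the norms of \cite{ZW} diverge.
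\end{remark}

\noindent\textbf{Strategy of proof.}
Assuming a bound on $\cO$, we prove an estimate at top order which is linear and needs no smallness. The gravitational part uses the renormalised energy and elliptic estimates of \cite{LR2}. The obstruction is the term $\psi'\eth\rho$ in \eqref{Y}: we need $Y'$ in $H^k$, but $\eth\rho$ is only in $H^{k-1}$. We write $\eth\rho=r+q$, where $q$ has one more angular derivative and $Dr$ is integrable in $v$. The term $\psi'r$ is then removed by a normal form in the sense of \cite{Sha}. The $H^{1/2}$ norm is propagated by a trace estimate modelled on \cite{LM}. Finally, as in \cite{Luk,CCT}, the shortness of the $u$-interval improves the bound on $\cO$.

\section{Main analysis}\label{sec:an}

Fix $k\ge3$ and a smooth solution on $\cD_{u_1,I}$ with $u_1\le\varepsilon\le1$. The constants in $\lesssim$ may depend on $k,m,I,I'$ and on upper bounds for $\cO$ and $\Delta_k$. Until Section \ref{sec:close} the argument is symmetric under priming. For smooth $f$ one has $R_nf=O(1/n)$, so all the series below converge.

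\subsection{Preliminaries}
Integration by parts gives $\|f\|_p^2\lesssim\|f\|_{p-1}\|f\|_{p+1}$. The bound on $c(\cS)$ gives $\|f\|_{L^\infty}^2\lesssim\|f\|_0\|f\|_2$ and $\|fh\|_0\lesssim\|f\|_e\|h\|_{2-e}$ for $e=0,1,2$. By interpolation, for $d,d'\in\{0,1,2\}$ and $p+p'+d+d'\le k$,
\begin{equation}\label{moser}
\|\nabla^pf\,\nabla^{p'}h\|_0\lesssim\|f\|_{k-d}\|h\|_{2-d'}+\|f\|_{2-d}\|h\|_{k-d'},
\end{equation}
and the same holds with $2$ in place of $k$. Let $\Pi$ be parallel transport along the generators between two spheres of $\cN_u$ with parameters in $[0,v]$. Since $\int\|\Gamma\|_2\,dv\lesssim1$, \eqref{comm}, \eqref{moser} and Gr\"onwall's inequality give
\begin{equation}\label{transp}
\|\Pi f\|_{2-d}\lesssim\|f\|_{2-d},\qquad \|\Pi f\|_{k-d}\lesssim\|f\|_{k-d}+\|f\|_{2-d}\int_0^v\|\Gamma\|_k\,dv_1 .
\end{equation}
We use this in the formulas
\[
\cI_nf=\int_0^ve^{-n(v-v_1)}\Pi f(v_1)\,dv_1,\qquad S_nf=e^{-nv}\Pi f(0)+n\cI_nf .
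\]
If $\mathcal L$ is $D'$ or an angular differential operator, applying $D+n$ shows that
\begin{equation}\label{Scomm}
\mathcal LS_nf=S_n\mathcal Lf+\cI_n[D,\mathcal L]S_nf,\qquad \mathcal L\cI_nf=\cI_n\mathcal Lf+\cI_n[D,\mathcal L]\cI_nf .
\end{equation}

\begin{lemma}\label{oned}
Let $U,V$ be smooth curves $[0,v]\to\mathcal H$ in a Hilbert space, with $D=\partial_v$, and let $\kappa^2=\sum_nn\|R_nU\|_{L^2}^2$. Then
\begin{enumerate}
\item[(a)] $\kappa\lesssim\|U\|_{H^{1/2}(-1,v)}$, where $U$ is extended to $[-1,0]$ by $U(0)$;
\item[(b)] $\|R_nU\|_{L^p}\lesssim n^{-1/p}\kappa$ for $2\le p<\infty$;
\item[(c)] $\big|\sum_n\int_0^v\langle R_nU,n\cI_nV\rangle\big|\lesssim(\|U\|_{L^2}+|U(0)|)\|V\|_{L^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend $U-U(0)$ to an element of $H^{1/2}(\mathbb R)$ vanishing on the negative axis. On it $R_n$ is the multiplier $\mathrm i\xi/(n+\mathrm i\xi)$, and $\sum_nn\xi^2/(n^2+\xi^2)\lesssim|\xi|$.

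(b) The curve $U_n=R_nU-R_{2n}U$ vanishes at $0$, and $\|U_n\|_{L^2}\lesssim n^{-1/2}\kappa$, $\|DU_n\|_{L^2}\lesssim n^{1/2}\kappa$. So $\|U_n\|_{L^p}\lesssim n^{-1/p}\kappa$. Now sum $R_nU=\sum_{n_1\ge n}U_{n_1}$.

(c) The term $e^{-nv_1}U(0)$ has $L^2$ norm $\lesssim n^{-1/2}|U(0)|$, so we may replace $R_nU$ by $U-n\cI_nU$. Extend $U,V$ by zero. The sum of the integrals over $\mathbb R$ is bounded by Plancherel's theorem, because $\sum_nn|\xi|/(n^2+\xi^2)\lesssim1$. The integral over $(v,\infty)$ equals $-\frac n2\langle\cI_nU(v),\cI_nV(v)\rangle$. By Cauchy--Schwarz,
\[
\sum_nn|\cI_nU(v)|^2\lesssim\int_0^v\sum_n(nt)^{1/2}e^{-nt}|U(v-t)|^2dt\lesssim\|U\|_{L^2}^2,
\]
and likewise for $V$.
\end{proof}

\noindent\textbf{Splitting of the expansion.}
Put $\psi_n=R_n\psi-R_{2n}\psi$, so that $\psi=S_1\psi+\sum_n\psi_n$. For a real-bilinear map $\beta$ with constant coefficients,
\[
\beta(f,D\psi_n)=D\beta(S_nf,\psi_n)+\beta(R_nf,D\psi_n-n\psi_n).
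\]
Summing over $n$ gives $\beta(f,D\psi)=Dq_\beta(f)+t_\beta(f)$, where
\begin{equation}\label{bil}
\begin{aligned}
q_\beta(f)&=\beta(f,R_1\psi)-\sum_n\beta(R_nf,\psi_n),\\
t_\beta(f)&=\beta(f,R_1\psi)+\sum_nn\,\beta(R_nf,3R_{2n}\psi-2R_n\psi).
\end{aligned}
\end{equation}
Apply $\eth$ to \eqref{ray}, commute, and use $\psi DX=D(\psi X)-XD\psi$. We obtain
\[
D\eth\rho=D\beta_1(X,\psi)+\beta_2(X,D\psi)+\mathcal Q
\]
for two such maps $\beta_1,\beta_2$, where $\mathcal Q$ is a sum of terms $\Gamma\nabla\Gamma$, $\psi^2\nabla\Gamma$ and $\Gamma\psi X$. Define
\begin{equation}\label{rq}
q=\beta_1(X,\psi)+q_{\beta_2}(X),\qquad r=\eth\rho-q,\qquad\text{so that}\quad Dr=t_{\beta_2}(X)+\mathcal Q .
\end{equation}

\noindent\textbf{Majorants.}
Let $\cM^*$ be the Hardy--Littlewood maximal operator on $[0,I]$ and $\cM$ its one-sided version, which averages over the past. Write $\cM_{4/3}h=(\cM h^{4/3})^{3/4}$, and similarly $\cM^*_{4/3}$. Following Rubio de Francia \cite{RdF}, set
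\[
a^2=\sum_{p\ge0}(2C_*)^{-p}(\cM^*_{4/3})^p(1+b^2),
\]
where $C_*$ bounds $\cM^*_{4/3}$ on $L^2$. Then $a(v)\ge\max(1,b)$, $\|a\|_{L^4}\lesssim1$ and $\cM^*_{4/3}a^2\lesssim a^2$. Define $a'(u)$ in the same way from $\varepsilon^{-1/2}+b'^2$. It has the same properties, and in addition $a'\ge\varepsilon^{-1/4}$.

For $h(u,v)\ge0$ put
\[
\cR h=a^{-2}\cM_{4/3}(a^2h)+a^{-1}\cM(ah)+\|a^2h\|_{L^2(0,v)}+\text{(primed terms)} .
\]
The sublinear operator $\cR$ is bounded on $L^2(a^4a'^4du\,dv)$ over every rectangle $[0,u]\times[0,v]$, with a common bound $C_\cR\lesssim1$. For the second term this follows from the inequality $\int(\cM^*h)^2w\lesssim\int h^2\cM^*w$ of \cite{FS}. Also $\cR1\lesssim1$. H\"older's inequality gives
\begin{equation}\label{avg}
\int_0^ve^{-n(v-v_1)}a^ih\,dv_1\lesssim
\begin{cases}
n^{-1}a^i\,\cR h,& i=1,2,\\
n^{-3/4}a^2\,\cR h,& i=3,\\
n^{-(4-i)/4}\|a^2h\|_{L^2(0,v)},& i=2,3,4.
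\end{cases}
\end{equation}

\subsection{Estimates of next-to-leading order}
We call the following fields, and their primes, \emph{basic}. Each has an order $d$ and a weight $(i,j)$, written $(d;i,j)$:
\begin{gather*}
\log\Omega\ (0;0,0),\quad \Gamma\ (0;2,0),\quad \psi\ (0;1,0),\quad X\ (0;2,1),\quad \htau\ (0;1,1),\\
K\ (1;1,1)\text{ and }(2;0,0),\quad M\ (1;0,1),\quad r\ (1;0,0),\\
(n^{1/2}R_n\psi)_n\ (0;2,0),\quad (n^{1/2}R_nX)_n\ (1;2,0),\quad (n^{1/8}R_n\psi)_n\ (0;1,0),\quad (n^{1/8}R_nX)_n\ (1;1,0).
\end{gather*}
The first two sequences are measured in $\ell^2$ and the last two in $\ell^\infty$.

\begin{proposition}\label{low}
Every basic field satisfies $\|f\|_{2-d}\lesssim a^ia'^j$. Moreover $\|(\htau,\htau')\|_2\lesssim\min(a^2,a'^2)$.
\end{proposition}

\begin{proof}
For $\log\Omega,\Gamma,\psi,X$ and the sequences $R_n\psi$ this is the definition of $a$. For $R_nX$ use \eqref{Scomm} with $\mathcal L=\nabla$. Since $\|[D,\nabla]S_n\psi\|_1\lesssim a^3$, \eqref{avg} bounds the error by $\min(n^{-1/4},n^{-3/4}a^2)$.

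By \eqref{tau}, $D(\htau,\htau')$ is a sum of terms $\nabla\Gamma$ and $\cP_{3,1}$. A monomial of $\cP_{3,1}$ has at most one factor with non-zero second weight, so its $H^2$ norm is $\lesssim a^2\|(\htau,\htau')\|_2+a^3a'$. Gr\"onwall's inequality gives
\[
\|(\htau,\htau')\|_2\lesssim a'+\int_0^I\|\Gamma\|_3\,dv\lesssim a'^2 .
\]
The primed argument gives the bound $a^2$, and $\min(a^2,a'^2)\le aa'$. In the same way the equation for $DK$ gives $\|K\|_0\lesssim1$ and $\|K\|_1\lesssim\min(a^2,a'^2)$.

Finally, $B$ cancels in
\begin{equation}\label{DM}
DM=\rho K+\re\big(\eth'\cP_{3,1}+[D,\eth']\htau\big),
\end{equation}
so $\|DM\|_1\lesssim a^3a'$. By \eqref{bil} and \eqref{rq}, $\|Dr\|_1\lesssim a^4$. On $\cN'_\star$ both $M$ and $r=\eth\rho-\beta_1(X,\psi)$ are bounded in $H^{k-1}$, and we integrate in $v$.
\end{proof}

\subsection{A calculus for the top order}
Let $\mathsf d(v)=\|\Gamma\|_k+\|\psi\|_{k+1}+\|\psi\|_k^2$, evaluated on $\cS_{0,v}$. By Lemma \ref{oned}(a),(b), $\|\mathsf d\|_{L^2}\lesssim1$. Define
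\[
\s_0=1+\frac{\mathsf d}{a^2}+\frac{\mathsf d'}{a'^2}+\sum_{f\text{ basic}}\frac{\|f\|_{k-d}}{a^ia'^j},\qquad
\s=\sum_{p\ge0}(2C_\cR)^{-p}\cR^p\s_0,
\]
and
\[
\sS=a^2a'^2\s,\qquad \cE(u,v)=\int_0^u\!\!\int_0^v\sS^2,\qquad \g=1+\|a^2\s\|_{L^2(0,v)}+\|a'^2\s\|_{L^2(0,u)} .
\]
Then $\cE$ is finite, $\s_0\le\s$, $\cR\s\lesssim\s$, $\int_0^v\|\Gamma\|_k\lesssim\g\lesssim\s$, and
\begin{equation}\label{s0}
\cE(u,v)\le4\int_0^u\!\!\int_0^va^4a'^4\s_0^2 .
\end{equation}
For $d\in\{0,1,2\}$ we write $f\in\Z^d_{i,j}$ if
\[
\|f\|_{2-d}\lesssim a^ia'^j\qquad\text{and}\qquad\|f\|_{k-d}\lesssim a^ia'^j\s .
\]
Bounds for families indexed by $n$ or $\lambda$ are uniform in the index, and $\ell^2\Z^d_{i,j}$ means that they hold in $\ell^2$. Each basic field lies in the class given by its order and weight.

Identify $\cS_{u,v}$ and its bundles with those of $\cS_\star$ by parallel transport, first along $\cN_u$ and then along $\cN'_\star$. In this identification $D=\partial_v$. Let $P_\lambda$ be the spectral projection of $1+\nabla^*\nabla$ on $\cS_\star$ onto $[\lambda^2,4\lambda^2)$. It commutes with $D$, and $\sum_\lambda P_\lambda=1$.

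\begin{lemma}\label{calc}
The following rules hold whenever all the orders involved are at most $2$.
\begin{enumerate}
\item[(a)] $\Z^d_{i,j}\Z^{d'}_{i',j'}\subset\Z^{d+d'}_{i+i',j+j'}$, $\nabla\Z^d_{i,j}\subset\Z^{d+1}_{i,j}$, $[D,\nabla]\Z^d_{i,j}\subset\Z^{d+1}_{i+2,j}$, and $\cP_{i,j}\subset\Z^0_{i,j}$. The product rule also holds for sums of products of two $\ell^2$ families.
\item[(b)] $\cI_n$ maps $\Z^d_{i,j}$ into $n^{-1}\Z^d_{i,j}$ for $i=1,2$. It maps $\Z^d_{2,j}$ into $n^{-1/2}\Z^d_{0,j}$, and $\Z^d_{3,j}$ into $n^{-3/4}\Z^d_{2,j}\cap n^{-1/4}\Z^d_{0,j}$.
\item[(c)] $S_n\psi\in\Z^0_{1,0}$, $S_nX\in\Z^0_{2,1}\cap\Z^1_{1,0}$, $S_nD'\psi\in\Z^0_{1,2}$ and $S_nD'X\in\Z^1_{1,2}$.
\item[(d)] If $f\in\Z^{d'}_{i,j}$, then $(\lambda^{d-d'}P_\lambda f)_\lambda\in\ell^2\Z^d_{i,j}$.
\item[(e)] If $f\in\Z^1_{i,j}$, then $fP_\lambda r\in\lambda^{-1/2}\Z^2_{i,j}$.
\end{enumerate}
\end{lemma}

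\begin{proof}
Part (a) follows from \eqref{moser}, and (b) from \eqref{transp} and \eqref{avg}. Part (c) follows from (b) once the values at $v=0$ are estimated. There $\psi$ and $X$ are bounded in $H^k$, while $\|D'\psi\|_k+\|D'X\|_{k-1}\lesssim1+\mathsf d'$ and $\|D'\psi\|_2+\|D'X\|_1\lesssim a'^2$.

For (d), the norms $\|f\|_p$ and $\|(1+\nabla^*\nabla)^{p/2}f\|_0$ on $\cS_\star$ are equivalent for $p\le k$, because $K$ is bounded in $H^{k-1}(\cS_\star)$. We transfer them to $\cS_{u,v}$ by \eqref{transp}.

For (e) let $h=P_\lambda r\in\Z^1_{0,0}\cap\lambda^{-1}\Z^2_{0,0}$ and $p+p'\le k-2$. Estimating both factors in $L^4$ and interpolating,
\[
\|\nabla^pf\,\nabla^{p'}h\|_0\lesssim\|f\|_{p+1}\|h\|_{p'}^{1/2}\|h\|_{p'+1}^{1/2}\lesssim\lambda^{-1/2}a^ia'^j\s^{(p+p')/(k-2)} .\qedhere
\]
\end{proof}

From \eqref{rq}, \eqref{DM} and the definitions we read off
\begin{equation}\label{classes}
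\begin{gathered}
Dr\in\Z^1_{4,0},\qquad DM\in\Z^1_{3,1},\qquad q\in\Z^0_{3,1}\cap\Z^1_{2,0},\\
B\in\Z^1_{2,0},\qquad \Xi\in\Z^1_{1,1},\qquad Y\in\Z^0_{2,1}.
\end{gathered}
\end{equation}

\begin{lemma}\label{DR}
We have
\begin{align}
D'R_n\psi&=\cC R_n\psi+\cI_nE_n,&E_n&\in\Z^1_{2,1}+\Z^0_{3,2},\label{star}\\
D'R_nX&=\cC_0R_nX+\cC_1R_n\psi+\cI_n(E+\tilde E_n),&\tilde E_n&\in n^{-1/8}\Z^2_{2,1}+\Z^1_{3,2},\label{starX}
\end{align}
where $\cC_d\in\Z^d_{0,2}$ and $E\in\Z^2_{2,1}$ do not depend on $n$. Moreover
\begin{equation}\label{Dpr}
D'r=\Omega^2\eth M+\Z^1_{2,2}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $D'f=\sum_\alpha\cC_\alpha f_\alpha+N_f$. The difference $D'R_nf-\sum_\alpha\cC_\alpha R_nf_\alpha$ vanishes at $v=0$. Applying $D+n$ shows that it equals
\begin{equation}\label{gen}
\cI_n\Big(DN_f+\sum_\alpha(D\cC_\alpha)S_nf_\alpha-[D,D']S_nf\Big).
\end{equation}
For $f=\psi$ use \eqref{dir}. By \eqref{Y}, $DN\in\Z^1_{2,1}+\Z^0_{3,2}$. By the primed forms of \eqref{Gam} and \eqref{dir}, $D\cC\in\Z^1_{1,1}+\Z^0_{2,2}$. By \eqref{comm},
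\begin{equation}\label{cS}
[D,D']S_n\psi\in\Z^1_{2,1}+\Z^0_{3,2}.
\end{equation}
This proves \eqref{star}.

Differentiating \eqref{dir} gives $D'X=\cC_0X+\cC_1\psi+\nabla N$. The entries of $\cC_0$ are combinations of $\Gamma'$ and of quadratic expressions in $\psi',\bar\psi'$, and those of $\cC_1$ are angular derivatives of such combinations. So $D\cC_d\in\Z^{d+1}_{1,1}+\Z^d_{2,2}$. With $S_nX\in\Z^1_{1,0}$, every term in the bracket of \eqref{gen} lies in $\Z^2_{2,1}+\Z^1_{3,2}$. In the terms of order two write $S_n=1-R_n$ and use the $\ell^\infty$ basic sequences. This proves \eqref{starX}.

By \eqref{Gam}, $D'\eth\rho=\Omega^2\eth M+\Z^1_{2,2}$, so it remains to show that $D'q\in\Z^1_{2,2}$. By \eqref{comm} and Lemma \ref{calc}(c), $[D,D']S_nX\in\Z^1_{3,2}$. Then \eqref{Scomm}, \eqref{cS} and Lemma \ref{calc}(b),(c) give
\[
D'R_nX\in\Z^1_{1,2},\qquad D'R_n\psi\in\Z^0_{1,2}+n^{-1/2}\Z^1_{0,1}.
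\]
Now differentiate $q$ term by term. Multiply $D'R_nX$ by $\psi_n\in n^{-1/8}\Z^0_{1,0}$. Multiply the first part of $D'\psi_n$ by $R_nX\in n^{-1/8}\Z^1_{1,0}$, and the second by $R_nX\in\Z^0_{2,1}$. Each product lies in $n^{-1/8}\Z^1_{2,2}$. The two terms of $q$ outside the sum are estimated in the same way.
\end{proof}

\subsection{The normal form for the Dirac equation}
Define
\[
F=\sum_\lambda(S'_{\lambda^2}\psi')P_\lambda r,\qquad
G=\sum_\lambda\lambda^2(R'_{\lambda^2}\psi')P_\lambda r+\Omega^2\psi'\eth M .
\]

\begin{proposition}\label{nf}
We have $F\in\Z^1_{0,1}$, $G\in\Z^2_{0,2}$, and
\[
\psi'\eth\rho-F\in\Z^0_{4,2},\qquad D'F-G\in\Z^1_{2,4},\qquad DG\in\Z^2_{4,2}.
\]
\end{proposition}

\begin{proof}
Abbreviate $\theta_\lambda=R'_{\lambda^2}\psi'$. Then $(\lambda\theta_\lambda)\in\ell^2\Z^0_{0,2}$ and $\theta_\lambda\in\lambda^{-1/4}\Z^0_{0,1}$. Since $F=\psi'r-\sum\theta_\lambda P_\lambda r$, the first two claims follow from Lemma \ref{calc}(a),(d). So does the third, because
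\[
\psi'\eth\rho-F=\psi'q+\sum_\lambda(\lambda\theta_\lambda)(\lambda^{-1}P_\lambda r)\in\Z^0_{3,2}+\Z^0_{0,2}.
\]

Next, $D'S'_{\lambda^2}\psi'=\lambda^2\theta_\lambda$, so
\[
D'F-G=\psi'(D'r-\Omega^2\eth M)-\sum_\lambda(\lambda\theta_\lambda)(\lambda^{-1}D'P_\lambda r).
\]
The first term lies in $\Z^1_{2,3}$ by \eqref{Dpr}. In the identification that defines $P_\lambda$ we have $D'=\partial_u+\cV$, where $\cV$ is an angular operator with $\cV|_{v=0}=0$ and $\partial_v\cV=[D,D']$. Thus $\cV=\int_0^v[D,D']\,dv_1$. By \eqref{comm} and \eqref{transp}, $\cV$ maps $\Z^d_{0,0}$ into $\Z^{d+1}_{0,2}$ for $d=0,1$, and likewise for $\ell^2$ families. Hence
\[
\lambda^{-1}D'P_\lambda r=\lambda^{-1}P_\lambda(D'r-\cV r)+\cV(\lambda^{-1}P_\lambda r)\in\ell^2\Z^1_{2,2},
\]
which proves the fourth claim.

For the last claim, $D(\Omega^2\psi'\eth M)\in\Z^2_{3,2}$ by \eqref{classes}. By the primed form of \eqref{star}, the derivative of the sum in $G$ is
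\[
\sum_\lambda(\lambda\theta_\lambda)(\lambda P_\lambda Dr)+\sum_\lambda(\cC'\lambda\theta_\lambda)(\lambda P_\lambda r)+\sum_\lambda(\lambda^2\cI'_{\lambda^2}E'_{\lambda^2})P_\lambda r .
\]
The first sum lies in $\Z^2_{4,2}$ and the second in $\Z^2_{2,2}$. By Lemma \ref{calc}(b),
\[
\lambda^2\cI'_{\lambda^2}E'_{\lambda^2}\in\Z^1_{1,2}+\lambda^{1/2}\Z^0_{2,2}.
\]
Apply Lemma \ref{calc}(e) to the first part, and $P_\lambda r\in\lambda^{-1}\Z^2_{0,0}$ to the second. The terms of the third sum then lie in $\lambda^{-1/2}\Z^2_{2,2}$.
\end{proof}

Now set
\begin{equation}\label{ZWdef}
Z=\Omega\eth Y+F\in\Z^1_{2,1},\qquad W=\Omega\eth'Z+G'\in\Z^2_{2,1}.
\end{equation}
By \eqref{Y} and Proposition \ref{nf}, $D'Y=Z'+\Z^0_{2,4}$. Applying $\Omega\eth$ and adding $D'F$ gives $D'Z=W'+\Z^1_{2,4}$. Applying $\Omega\eth'$ and adding $D'G'$ gives
\begin{equation}\label{Wpair}
D'W-\Omega\eth'W'\in\Z^2_{2,4},\qquad DW'-\Omega\eth W\in\Z^2_{4,2}.
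\end{equation}
This system has no loss of derivatives.

\subsection{Energy estimates}

\begin{proposition}\label{energy}
For all $(u,v)$ in the rectangle,
\[
\int_0^v\big(\|B\|_{k-1}^2+\|\Omega\Xi\|_{k-1}^2+\|W\|_{k-2}^2+[X]_{k-1}^2\big)(u,v_1)\,dv_1\lesssim1+\cE(u,v).
\]
\end{proposition}

\begin{proof}
\emph{Hodge pairs.} Suppose that $f_0\in\Z^d_{2,1}$ and $f_1\in\Z^d_{1,2}$ satisfy
\[
D'f_0-\Omega\eth f_1\in\Z^d_{2,4},\qquad Df_1-\Omega\eth'f_0\in\Z^d_{4,2},
\]
or the same with $\eth$ and $\eth'$ exchanged. Apply $\nabla^p$ for $p\le k-d$, pair the equations with $\nabla^pf_0$ and $\nabla^pf_1$, and integrate. The principal terms cancel after an integration by parts on the spheres.

The commutators, and the terms from $\nabla\Omega$ and the area element, contain a factor $\Gamma$, $\Gamma'$, $\nabla\Omega$ or $K$. By \eqref{moser} they obey the same bounds as the sources, which are $a'^2\sS$ in the first equation and $a^2\sS$ in the second. Moreover
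\[
\int_0^u\!\!\int_0^v\|f_0\|_{k-d}\,a'^2\sS\le\|a'^2\|_{L^2}\,\cE^{1/2}\sup_{u_2\le u}\|f_0(u_2,\cdot)\|_{L^2(0,v;H^{k-d})},
\]
and similarly for $f_1$. Taking suprema over smaller rectangles and absorbing, we find that
\[
\int_0^v\|f_0\|_{k-d}^2\,dv_1+\int_0^u\|f_1\|_{k-d}^2\,du_2
\]
is bounded by a constant times the sum of its initial value and $\cE$.

Equations \eqref{Gam}, \eqref{tau} and \eqref{comm} give
\begin{equation}\label{Bpair}
D'B=-\Omega^2\eth\Xi+\Z^1_{2,2},\qquad D\Xi=-\eth'B+\Z^1_{3,1}.
\end{equation}
So $(B,-\Omega\Xi)$ and its prime are Hodge pairs with $d=1$, and their initial fluxes are bounded by $\Delta_k$. By \eqref{Wpair}, $(W,W')$ is a pair with $d=2$. To bound its initial flux, note that on $\cN_\star$ we have $F=\psi'r$. There $r\in L^2_vH^{k-1}$ by Lemma \ref{oned}(a),(b), and $Y\in L^2_vH^k$. Also $r'$ and $M'$ are bounded in $H^{k-1}$ and $[\psi]_k\in L^2_v$, so $G'\in L^2_vH^{k-2}$. Thus $\|W\|_{L^2_vH^{k-2}}\lesssim1$ on $\cN_\star$.

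\emph{The $H^{1/2}$ estimate.} The flux of $[X]_{k-1}$ on $\cN_\star$ is bounded, by Lemma \ref{oned}(a) and \eqref{Scomm}. Differentiate $\int_0^v[X]_{k-1}^2$ in $u$ and insert \eqref{starX}. The commutators $[D',\nabla^p]$, the area element, the terms with $\cC_0,\cC_1$ and the part $\Z^1_{3,2}$ of $\tilde E_n$ contribute at most a constant times $\int_0^v[X]_{k-1}\sS\le\int_0^v\sS^2$. For the last of these we used Lemma \ref{calc}(b).

Integration by parts gives $|\langle f,h\rangle_{k-1}|\lesssim\|f\|_k\|h\|_{k-2}$, and $\|R_nX\|_k\lesssim\sS$. So the remaining part of $\tilde E_n$ contributes at most a constant times $\sum_nn^{-1/8}\int_0^v\sS^2$. It is left to prove that
\begin{equation}\label{hilb}
\Big|\sum_n\int_0^v\langle R_nX,n\cI_nE\rangle_{k-1}\Big|\lesssim1+\int_0^v\sS^2 .
\end{equation}

After one integration by parts on the sphere, the integrand is a sum of terms
\[
\langle\mathcal L_1R_nX,\mathcal L_2n\cI_nE\rangle_{\mathcal H}.
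\]
Here $\mathcal H=L^2(\cS_{u,0})$, to which we transport all fields along $\cN_u$. The operators $\mathcal L_1$ and $\mathcal L_2$ are contracted powers of $\nabla$, of orders at most $k$ and $k-2$. Each is multiplied by the bounded function $\exp(-\int_0^v\rho)$, which accounts for the area element.

Move $\mathcal L_1$ and $\mathcal L_2$ inside by \eqref{Scomm}. By \eqref{moser}, $[D,\mathcal L_1]S_nX$ and $[D,\mathcal L_2]n\cI_nE$ have norm $\lesssim a^2\sS$ in $\mathcal H$. By Young's inequality, their images under $\cI_n$ have $L^2(0,v;\mathcal H)$ norm $\lesssim n^{-1/2}\|\sS\|_{L^2(0,v)}$. These errors are summable in $n$. The main term is bounded by Lemma \ref{oned}(c) with $U=\mathcal L_1X$ and $V=\mathcal L_2E$, since $|U|+|V|\lesssim\sS$ and $|U(0)|\lesssim1$. This proves \eqref{hilb}.
\end{proof}

\subsection{Elliptic estimates and the top order bound}

\begin{lemma}\label{ell}
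For $d=0,1$ and every $k\ge3$,
\[
\|f\|_{k-d}\lesssim\|\eth f\|_{k-d-1}+(1+\|K\|_{k-2})\|f\|_{2-d},
\]
and the same holds with $\eth'$.
\end{lemma}

\begin{proof}
Let $p=k-d$. Integration by parts, \eqref{comm} and $\|K\|_0\lesssim1$ give
\[
\|\nabla^pf\|_0^2\lesssim\|\eth\nabla^{p-1}f\|_0^2+\|f\|_{p-1}\|f\|_p .
\]
The commutator $[\eth,\nabla^{p-1}]f$ is a sum of terms $\nabla^eK\,\nabla^{p-2-e}f$. With $\vartheta=e/(k-2)$, interpolation bounds the $L^2$ norm of each by
\[
\|K\|_e\|f\|_{p-2-e}^{1/2}\|f\|_{p-e}^{1/2}\lesssim(\|f\|_p\|f\|_{p-1})^{(1-\vartheta)/2}(\|K\|_{k-2}\|f\|_{2-d})^\vartheta .
\]
Young's inequality and interpolation for $\|f\|_{p-1}$ finish the proof.
\end{proof}

\begin{proposition}\label{top}
For every $k\ge3$ we have $\cE(u_1,I)\lesssim1$.
\end{proposition}

\begin{proof}
Put
\[
\mathcal K(u,v)=\int_0^ua'^4\cE(u_2,v)\,du_2+\int_0^va^4\cE(u,v_1)\,dv_1 .
\]
Call a function $h\ge0$ \emph{controlled} if for every $\delta>0$ and all $(u,v)$,
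\[
\int_0^u\!\!\int_0^va^4a'^4h^2\le\delta\cE+C_\delta(1+\mathcal K),
\]
where $C_\delta$ depends only on $\delta$ and on the quantities allowed in $\lesssim$. We shall show that $\s_0$ is controlled. Then \eqref{s0} gives $\cE\lesssim1+\mathcal K$. Since $a^4$ and $a'^4$ have bounded integrals, Gr\"onwall's inequality completes the proof.

The functions $\mathsf d/a^2$ and $\g$ are controlled, and so is $\g^{1/4}\s^{3/4}$ by Young's inequality. If $\int_0^vh^2\lesssim1+\cE$, then $h/a^2$ is controlled. Define classes $\Y^d_{i,j}$ like $\Z^d_{i,j}$, but with some controlled function in place of $\s$. The rules for products, for $\nabla$ and for $P_\lambda$ in Lemma \ref{calc} hold for these classes, since their proofs use only \eqref{moser}, \eqref{transp} and $\g$. We show that each basic field lies in its $\Y$ class.

\emph{Step 1: transport.} If $Df\in\Z^d_{4,j}$, then \eqref{transp} gives
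\[
\|f\|_{k-d}\lesssim\|f(u,0)\|_{k-d}+\g\|f(u,0)\|_{2-d}+a'^j\g .
\]
Together with its primed form, this applies to $\log\Omega,\psi,\psi',M,M',r,r'$, and to $K$ with $d=2$. It also applies to $\tilde\omega=\eth'\eth\omega+\re\eth'B$, a quantity going back to \cite{Chr}. Indeed, the terms $\eth'\eth K$ cancel between \eqref{Gam} and \eqref{Bpair}, so $D'\tilde\omega\in\Z^2_{2,2}$. Hence $\tilde\omega\in\Y^2_{2,0}$.

\emph{Step 2: energy.} Proposition \ref{energy} shows that $B\in\Y^1_{2,0}$ and $W\in\Y^2_{2,1}$, and that $[X]_{k-1}/a^2$ is controlled. Using its primed form as well, and $2/(aa')\le a^{-2}+a'^{-2}$, we get $\Xi\in\Y^1_{1,1}$ and so $K\in\Y^1_{1,1}$.

\emph{Step 3: the sequences.} Let $y_n=\sum_{p\le k}\|R_n\nabla^p\psi\|_0$. By \eqref{Scomm} and \eqref{avg}, each of the quantities
\[
y_n,\qquad \|R_n\psi\|_k,\qquad \|R_nX\|_{k-1}+\|R_n\psi\|_0
\]
is bounded by a constant times any other, up to an error $e_n\lesssim\min(n^{-1/4}\g,\,n^{-3/4}a^2\s)$. In particular $n^{1/2}e_n\lesssim n^{-1/8}a^2\g^{1/4}\s^{3/4}$. By Step 2, $(\sum ny_n^2)^{1/2}/a^2$ and $[\psi]_k/a^2$ are therefore controlled. By Lemma \ref{oned}(b) with $p=4$,
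\[
\int_0^va^2\big(\sup_nn^{1/8}y_n\big)^2\lesssim\int_0^v\sum_nny_n^2 .
\]
Hence $\{\psi\}_k/a$ and $\{X\}_{k-1}/a$ are controlled.

\emph{Step 4: the connection.} Since $K\in\Y^2_{0,0}$, Lemma \ref{ell} has the following consequence for $d=0,1$: if $f\in\Z^d_{i,j}$ and $\eth f$ or $\eth'f$ lies in $\Y^{d+1}_{i,j}$, then $f\in\Y^d_{i,j}$. Steps 1 and 3 give $q\in\Y^1_{2,0}$. The identities
\[
\eth'\htau=M-\Xi,\qquad \eth\rho=r+q,\qquad \eth'\sigma=B+\eth\rho,\qquad \eth'\eth\omega=\tilde\omega-\re\eth'B
\]
now yield $\htau\in\Y^0_{1,1}$ and $\Gamma\in\Y^0_{2,0}$.

\emph{Step 5: the Dirac field.} By Steps 1 and 3, $F\in\Y^1_{0,1}$ and $G'\in\Y^2_{2,0}$. Applying Lemma \ref{ell} twice to \eqref{ZWdef} gives $Z\in\Y^1_{2,1}$ and then $Y\in\Y^0_{2,1}$. Hence $\eth'\psi=Y+\frac12\htau'\psi\in\Y^0_{2,1}$. Finally, Lemma \ref{ell} with $k+1$ in place of $k$ gives
\[
\|\psi\|_{k+1}\lesssim\|\eth'\psi\|_k+(1+\|K\|_{k-1})\|\psi\|_2 ,
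\]
so $X\in\Y^0_{2,1}$. Every term of $\s_0$ is now controlled.
\end{proof}

\subsection{Closing the bootstrap}\label{sec:close}

\begin{proposition}\label{boot}
There is $C_0=C_0(\Delta,I,I',m)$ such that, if $\Delta_3\le\Delta$, $\cO\le2C_0$ and $\varepsilon$ is small in terms of $\Delta,I,I',m$, then $\cO\le C_0$.
\end{proposition}

\begin{proof}
Take $k=3$. By Proposition \ref{top}, $\|\sS\|_{L^2_{u,v}}\lesssim1$. Write $C(\Delta)$ for constants independent of $\cO$, and $o$ for quantities $\lesssim\varepsilon^c$ with some $c>0$. We show that $\cO\le C(\Delta)$ once finitely many quantities $o$ are at most $1$. This constant is $C_0$.

By Lemma \ref{oned}(a),(b), on the initial hypersurfaces $\|\psi\|_3$ and $\|\psi'\|_3$ are bounded in $L^8$, the functions $[\,\cdot\,]_2$ in $L^2$, and the functions $\{\cdot\}_2$ in $L^4$, all by $C(\Delta)$.

\emph{The short direction.} Since $\int a'^2du=o$, the metrics of $\cS_{u,v}$ and $\cS_{0,v}$ agree up to a factor $1+o$, and all Gr\"onwall factors in $u$ are $1+o$. This bounds $c(\cS_{u,v})$ and $\|\log\Omega\|_2$ by $C(\Delta)$. By Lemma \ref{calc}(a),
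\[
\|D'\Gamma\|_2+\sum_{p\le3}\|D'\nabla^p\psi\|_0+\|\Gamma'\|_3\lesssim\sS,\qquad \|D'\psi\|_2\lesssim aa'^2 .
\]
The $u$-integral of the first bound is $o$ in $L^2_v$, and that of the second is $o$ in $L^4_v$.

In \eqref{star} we have $\|E_n\|_2\lesssim a\sS$, which is $o$ in $L^1_uL^{4/3}_v$. By Young's inequality, $\int\|\cI_nE_n\|_2\,du$ is $n^{-3/4}o$ in $L^2_v$ and $n^{-1/2}o$ in $L^4_v$. Integrating \eqref{star} in $u$ and summing over $n$ bounds $\sup_u[\psi]_2$ in $L^2_v$ and $\sup_u\{\psi\}_2$ in $L^4_v$. Altogether $\|b\|_{L^4}\le C(\Delta)$.

\emph{The long direction.} By the previous step, Gr\"onwall factors in $v$ with coefficients $\Gamma$ or $\psi^2$ are bounded by $C(\Delta)$ at the level of $H^2$. Since $a'\ge\varepsilon^{-1/4}$,
\begin{equation}\label{small}
\Big\|\int_0^Ia^2a'\s\,dv\Big\|_{L^2_u}=o .
\end{equation}
Hence $\int\|\Gamma\|_3\,dv$ is $o$ in $L^2_u$. So is $\sup_v\|\psi'\|_3$, because $D\psi'\in\Z^0_{2,1}$ and the initial value is bounded in $L^8_u$.

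Using $\|(\htau,\htau')\|_2\lesssim a^2$, the Dirac equation gives $\|D\psi'\|_2\lesssim a^2\|\psi'\|_2+a^3$. Thus $\sup_v\|\psi'\|_2\lesssim1+\|\psi'(u,0)\|_2$, which is $o$ in $L^4_u$.

By \eqref{Gam}, $D\Gamma'\in\Z^1_{1,1}+\cP_{2,2}$, and the first part is covered by \eqref{small}. A monomial of $\cP_{2,2}$ that contains $\Gamma'$ has $H^2$ norm at most $C(\Delta)(1+b^2)\|\Gamma'\|_2$. Any other monomial has $H^2$ norm $\lesssim a^4(1+\|\psi'\|_2^2+\|\psi'\|_3)$, whose $v$-integral is $o$ in $L^2_u$. So $\sup_v\|\Gamma'\|_2$ is at most $C(\Delta)+o$ in $L^2_u$.

Finally integrate the primed form of \eqref{star} in $v$. Here $\|E'_n\|_2\lesssim a'\sS$ is bounded in $L^1_vL^{4/3}_u$. The $u$-interval has length at most $\varepsilon$, so Young's inequality gives the factor $\min(n^{-1},\varepsilon)^{3/4}$ in $L^2_u$ and $\min(n^{-1},\varepsilon)^{1/2}$ in $L^4_u$. Since
\[
\sum_nn^{1/2}\min(n^{-1},\varepsilon)^{3/4}+\sum_nn^{1/8}\min(n^{-1},\varepsilon)^{1/2}\lesssim\varepsilon^{1/4},
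\]
the norms of $\sup_v[\psi']_2$ in $L^2_u$ and of $\sup_v\{\psi'\}_2$ in $L^4_u$ are at most $C(\Delta)+o$. Hence $\|b'\|_{L^4}\le C(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\varepsilon\le I'$ as in Proposition \ref{boot}. Let $u_*$ be the supremum of those $u_1\le\varepsilon$ for which a smooth solution exists on $\cD_{u_1,I}$. By Theorem \ref{ZW}, $u_*>0$. The quantity $\cO$ is continuous in $u_1$. After enlarging $C_0$ before the choice of $\varepsilon$, its limit as $u_1\to0$ is less than $C_0$. So $\cO\le C_0$ for all $u_1<u_*$. The data are smooth, so Proposition \ref{top} holds for every $k$, uniformly in $u_1<u_*$. We claim that all derivatives of the solution are bounded on $\{u<u_*\}$.

\emph{Angular derivatives.} Integrating \eqref{Gam} and \eqref{dir} shows that $\sup_u\|(\Gamma,\psi)\|_p\in L^2_v$ and $\sup_v\|(\Gamma',\psi')\|_p\in L^2_u$ for every $p$. Hence $\log\Omega$ and $K$ are bounded in every $H^p$. The $D'$-equations for $(\psi,\htau,\htau')$ consist of terms $\nabla\Gamma'$ and $\cP_{1,3}$. They are therefore affine in these unknowns, and their coefficients, built from $\Omega,\Gamma',\psi',X'$, lie in $L^1_uL^\infty_vH^p$. So $\psi,\htau,\htau'$ are bounded in every $H^p$, and by symmetry so is $\psi'$. The equations \eqref{Gam} are affine in $\Gamma$, so $\Gamma$ is bounded too, and similarly $\Gamma'$.

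\emph{Null derivatives.} We use induction on their number $p$, allowing any number of angular derivatives. By \eqref{comm} and \eqref{Gam}--\eqref{dir}, every expression with $p$ null derivatives reduces to lower ones, except $D^p\psi$, $D^p\Gamma$ and their primes. Applying $D^p$ to \eqref{dir} gives a linear transport equation in $u$ for $D^p\psi$ with bounded coefficients and source. Then \eqref{Gam} gives such an equation for $D^p\Gamma$. The primed quantities are treated in the same way. The frame coefficients obey linear transport equations with coefficients that are now bounded. This proves the claim.

The solution thus extends smoothly to $\cD_{u_*,I}$. If $u_*<\varepsilon$, apply Theorem \ref{ZW} to the data on $\cN_{u_*}$ and the remaining part of $\cN'_\star$. The two solutions join smoothly, since all transversal derivatives on $\cN_{u_*}$ are determined by the same transport equations from their values on $\cN'_\star$. This contradicts the definition of $u_*$. Uniqueness follows from Theorem \ref{ZW}, and the stated bounds from Propositions \ref{top} and \ref{boot}.
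\end{proof}

\subsection{Free data and optimality}

\begin{proof}[Proof of Theorem \ref{free}]
(i) On $\cN_\star$ we have $\omega=0$, and \eqref{ray} is the linear equation
\begin{equation}\label{jac}
\partial_v^2\rr=-(|\sigma|^2+T)\rr,\qquad T=4\im(\bar\phi_0\partial_v\phi_0-\bar\chi_0\partial_v\chi_0).
\end{equation}
By \eqref{bil} with $f=\psi$ and Lemma \ref{oned}(a),(b), $T=\partial_vq_0+t_0$, where $q_0(0)=0$ and
\[
\|q_0\|_{L^2H^5}+\|t_0\|_{L^1H^5}\le C(\Delta).
\]
With $z=\partial_v\rr+q_0\rr$, equation \eqref{jac} becomes
\[
\partial_v\rr=z-q_0\rr,\qquad \partial_vz=q_0z-(|\sigma|^2+t_0+q_0^2)\rr .
\]
The coefficients are bounded in $L^1H^5(\cS_\star)$, so $\rr$ and $z$ are bounded in $H^5$. In particular $|\rr-1|\le C(\Delta)v^{1/2}$, and $\rr\ge\frac12$ on an interval whose length depends only on $\Delta,I$. The same holds on $\cN'_\star$. Restrict $\cN'_\star$ to such an interval, and $\cN_\star$ either to such an interval or, under the extra hypothesis, not at all.

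Then $\rho=-\partial_v\rr/\rr$ is bounded in $L^2H^5$. The frame and the connection of $\cS_{0,v}$ solve linear ordinary differential equations whose coefficients are bounded in $L^1H^5$ and $L^1H^4$. So $c(\cS_{0,v})$ is bounded, and the norms $\|\cdot\|_p$ for $p\le5$ are equivalent to those of $\cS_\star$.

Next, $\htau'=-\bar\htau$ on $\cN_\star$. The $D$-equations for $(\htau,\psi')$ are affine, with coefficients bounded in $L^1H^4$. So these fields are bounded in $H^4$, and $K$ is bounded in $H^3$ by \eqref{tau}. The equation for $D\rho'$ contains neither $\sigma'$ nor $\omega'$. It is affine in $\rho'$, with coefficients bounded in $L^1H^3$. The same arguments apply on $\cN'_\star$. Hence $\Delta_3\le C(\Delta)$, and Theorem \ref{main} applies.

(ii) Suppose a smooth solution exists on $\cD_{\varepsilon,\varepsilon}$ and $T\ge0$. Along each generator of $\cN_\star$ the function $\rr$ is then positive and concave on $[0,\varepsilon]$. So $\rr\ge\frac12$ on $[0,\varepsilon/2]$, and $\partial_v\rr(\varepsilon/2)$ is bounded below in terms of $\varepsilon$ and the corner value of $\rho$. By \eqref{jac},
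\begin{equation}\label{nec}
\int_0^{\varepsilon/2}(|\sigma|^2+T)\,dv\le C(\varepsilon,\rho|_{\cS_\star}).
\end{equation}
Start from the data of the two light cones of a round sphere in Minkowski space. Let $\xi\ne0$ be a smooth section over $\cS_\star$ of the appropriate spin weight, and let $\nu\to\infty$.

For $s<\frac12$ choose $\max(s,0)<\alpha<\frac12$ and put $\phi_0=\nu^{-\alpha}ve^{\mathrm i\nu v}\xi$. This tends to zero in $H^s(-1,I;H^e)$ for every $e$, while $T=4\nu^{1-2\alpha}v^2|\xi|^2$.

For $p<2$ choose $\frac12<\alpha<1/p$ and $0\ne f\in C_c^\infty(0,1)$, and put instead $\sigma=\nu^\alpha f(\nu v)\xi$. This tends to zero in $L^p(0,I;H^e)$ for every $e$, while $\int|\sigma|^2dv$ is of order $\nu^{2\alpha-1}|\xi|^2$.

In both cases \eqref{nec} fails for every fixed $\varepsilon$ once $\nu$ is large.
\end{proof}

\appendix
\section{Equations}

We prove Lemma \ref{eqs}. In \eqref{ghp} and \eqref{ghpD} the quantities are those of the GHP formalism, before multiplication by powers of $\Omega$. The foliation gives $\kappa=\kappa'=0$, $\rho=\bar\rho$ and $\tau+\bar\tau'=-2\eth\log\Omega$. On a quantity of boost weight $w$ the GHP operators are
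\[
\Omega\tho f=\Omega^wD(\Omega^{-w}f),\qquad \eth_{\rm G}f=\eth f-\tfrac w2(\tau-\bar\tau')f,
\]
and their primes. The structure equations and the Gauss equation \cite[\S\S4.12, 4.14]{PR} read
\begin{equation}\label{ghp}
\begin{aligned}
&\tho\rho=\rho^2+|\sigma|^2+\Phi_{00},\qquad \eth'_{\rm G}\sigma-\eth_{\rm G}\rho=\Psi_1-\Phi_{01},\\
&\tho\tau=(\tau-\bar\tau')\rho+(\bar\tau-\tau')\sigma+\Psi_1+\Phi_{01},\\
&\tho'\sigma=\eth_{\rm G}\tau+\rho'\sigma+\bar\sigma'\rho-\tau^2-\Phi_{02},\\
&\tho'\rho=\eth'_{\rm G}\tau+\rho\rho'+\sigma\sigma'-|\tau|^2-\Psi_2-2\Lambda,\\
&K=2\re(\sigma\sigma'-\rho\rho'-\Psi_2+\Phi_{11}+\Lambda).
\end{aligned}
\end{equation}
The Dirac equation is
\begin{equation}\label{ghpD}
\tho'\phi_0=\eth_{\rm G}\phi_1-\tau\phi_1+\rho'\phi_0+m\bar\chi_1,
\end{equation}
together with its prime and the equations with $\phi$ and $\chi$ exchanged.

In the weighted variables \eqref{ghpD} becomes
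\[
D'\phi_0=\Omega\big(\eth\phi_1-\tfrac12\tau\phi_1+m\bar\chi_1\big)+\rho'\phi_0 .
\]
Substituting $\tau=\htau+2J$ gives \eqref{dir}. The first equation of \eqref{ghp} and \eqref{ricci} give \eqref{ray}.

The components $\zeta_1,\zeta_3$ are of the form $\cP_{2,1}$, and $\zeta_2,\zeta_4$ of the form $\cP_{1,2}$. Hence $\Phi_{02},\Phi_{11},\Lambda$ and $\nabla J$ are of the form $\cP_{2,2}$. In $\Phi_{01}$ write $\zeta_0\bar\phi_1=\tho(\phi_0\bar\phi_1)-\phi_0\tho\bar\phi_1$ and use the Dirac equation. This gives $\Omega\Phi_{01}=DJ+\cP_{3,1}$. Eliminating $\Psi_1$ from \eqref{ghp} yields $D\htau=B+\cP_{3,1}$. Since $J'=-\bar J$, we also have $\htau+\overline{\htau'}=-2\eth\log\Omega$, and therefore $\Xi'=\Xi$.

The imaginary part of the equation for $\tho'\rho$ and the Gauss equation give $\Psi_2=-\Xi+\cP_{2,2}$. In the real part the terms $\sigma\sigma'$ cancel:
\[
\tho'\rho=\re\eth'\tau+\tfrac12K+2\rho\rho'-|\tau|^2-\Phi_{11}-3\Lambda ,
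\]
where $\rho,\rho'$ are again unweighted. This is the first equation of \eqref{Gam}. It contains no shear, because $\zeta_1$ and $\zeta_4$ contain none. The second equation of \eqref{Gam} is the equation for $\tho'\sigma$. The real part of the Newman--Penrose equation for $\Delta\epsilon-D\gamma$ is $D'\omega=-\Omega^2\re\Psi_2+\cP_{2,2}$, which gives the third.

Along $L$ the metric of the spheres changes at a rate given by $\rho$ and $\sigma$. The variation formulas for the Levi-Civita connection and the Gauss curvature give $[D,\eth]$ and $DK$. The commutator $[D,D']$ is $\Omega^2[\tho,\tho']$ on quantities of boost weight zero, and its curvature term is $-2\mathrm is\,\Omega^2\im\Psi_2$.

Finally, the primed form of \eqref{dir} reads $D\psi'=\Omega Y+\rho\psi'$ plus terms $\psi^2\psi'$ and $m\Omega\bar\psi$. The angular derivatives of these last terms are of the form $\cP_{3,2}$. Since $\psi'$ has spin weight $-\frac12$,
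\[
D\eth\psi'=\Omega\eth Y+\psi'\eth\rho+\tfrac12B\psi'+\cP_{3,2},\qquad D\big(\tfrac12\htau\psi'\big)=\tfrac12B\psi'+\cP_{3,2}.
\]
Subtracting gives \eqref{Y}. \qed

\end{document}
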